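# RENORMALONS, FIXED POINTS AND THE PHASE OF THE POWER CORRECTION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

When the coupling has a perturbative infrared fixed point, the renormalon integral and its Borel sum differ by a power correction, whose phase is known in closed form at two loops. It is proved that, for an $L$-loop beta function with real zeros, this correction never vanishes, and that its phase is fixed by the complex Landau scale to within the optimal angle $\pi/2-\pi/L$. The result covers every two- and three-loop beta function with a simple infrared fixed point, as well as the four-loop $\overline{\rm MS}$ one, and it extends to a class of all-order beta functions. It yields two-sided bounds on the exact integral in terms of its Borel sum. If the beta function has complex zeros the correction can vanish, and this first happens at four loops.

&nbsp;

An infrared (IR) fixed point removes the Landau singularity from the space-like axis, but leaves the IR renormalons in place. Grunberg [1] and Dokshitzer and Uraltsev [2] showed that the exact amplitude then differs from the Borel sum by a power correction, and computed it for the two-loop coupling (see also [3]). For a general beta function, its coefficient has been expressed as a contour integral [2] and through the growth of the Borel transform [4]. At three loops it involves confluent hypergeometric functions [2,4].

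These expressions leave open what the phase of the correction is, and whether the correction can vanish. The argument of [1] against vanishing needs a non-zero renormalon residue, and the residue does vanish in examples [2]. The conclusion of [2] was that renormalons give almost no quantitative information on the correction. In this note I answer both questions, at any loop order, for beta functions with real zeros. Most of the paper concerns this case. At the end I turn to all-order beta functions and to complex zeros.

I begin with the known facts, in the form needed below. The renormalon integral is

$$
R(\alpha)=\int_0^{Q^2} n\,\frac{dk^2}{k^2}\left(\frac{k^2}{Q^2}\right)^n\alpha_{eff}(k),\qquad n>0, \tag{1}
$$

where $\alpha=\alpha_{eff}(Q)$ and $d\alpha_{eff}/d\ln k^2=\beta(\alpha_{eff})$, with

$$
\beta(\alpha)=-\alpha^2\left(\beta_0+\beta_1\alpha+\dots+\beta_{L-1}\alpha^{L-1}\right),\qquad \beta_0>0,\quad\beta_{L-1}\neq0,\quad L\ge2. \tag{2}
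$$

The smallest positive zero $\alpha_{IR}$ of $\beta$ is assumed to exist and to be simple, and $0<\alpha<\alpha_{IR}$. I write $\omega=\beta'(\alpha_{IR})$, $z_n=n/\beta_0$ and $\delta=n\beta_1/\beta_0^2$. Differentiating Eq. (1) gives [2]

$$
R+\frac1n\,\beta(\alpha)\,\frac{dR}{d\alpha}=\alpha , \tag{3}
$$

so the Borel transform $B(z)$ of the perturbation series obeys [1]

$$
\left(1-\frac z{z_n}\right)B(z)=1+\frac1n\int_0^z dy\;b(z-y)\,y\,B(y),\qquad b(z)=\sum_{j\ge1}\frac{\beta_j\,z^{j-1}}{(j-1)!}. \tag{4}
$$

This Volterra equation makes $B$ holomorphic off the cut $[z_n,\infty)$. In a closed sector that avoids the positive axis, $y/(1-y/z_n)$ is bounded, so Gronwall's inequality bounds $B$ there by an exponential. For small $\alpha$ one can therefore define the Borel sum

$$
R_{PT}(\alpha)=\int_0^{\infty e^{i\vartheta}}dz\;e^{-z/\alpha}B(z),\qquad 0<\vartheta<\pi/2 .
$$

It solves Eq. (3), which continues it to all of $(0,\alpha_{IR})$. Its real part is the principal value, and its imaginary part is the renormalon ambiguity. Rotating $\vartheta$ up to $\pi$ shows that $R_{PT}\to0$ as $\alpha\to0$ in the closed upper half-plane.

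Let $T$ be a primitive of $-1/\beta$. Every solution $f$ of Eq. (3) satisfies

$$
\frac{d}{d\alpha}\left(e^{-nT}f\right)=\alpha\,\frac{d}{d\alpha}e^{-nT}. \tag{5}
$$

Now $e^{-nT}R$ vanishes at $\alpha_{IR}$, while $e^{-nT}R_{PT}$ vanishes at $0^-$. Subtracting and integrating by parts gives the formula of [2]:

$$
R-R_{PT}=M(n)\,e^{nT(\alpha)},\qquad M(n)=\int_{0^-}^{\alpha_{IR}}dx\;e^{-nT(x)} . \tag{6}
$$

The path leaves the origin along the negative axis, passes above the origin, and follows the real axis to $\alpha_{IR}$. The integrand oscillates, and the problem is to control the cancellations.

Suppose now that *all zeros of $\beta$ are real*. Counting multiplicities, let $p$ of them exceed $\alpha_{IR}$ and let $q$ be negative, so that $L=p+q+2$. In the upper half-plane $\mathbb H$ and on its boundary, choose

$$
T(\alpha)=\int_\alpha^{\alpha+i\infty}\frac{dx}{\beta(x)} . \tag{7}
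$$

For real $x$ with $\beta(x)\neq0$, partial fractions give ${\rm Im}\,T(x)=-\pi\sum_{r>x}{\rm Res}_r(1/\beta)$, the sum running over distinct zeros. On the physical trajectory one thus has

$$
T(\alpha)=\ln\frac{\bar\Lambda^2}{Q^2}-ih,\qquad h=\pi\sum_{r>0}{\rm Res}_r\,\frac1\beta , \tag{8}
$$

which defines a scale $\bar\Lambda$. The coupling blows up at the complex momentum $k^2=\bar\Lambda^2e^{-ih}$, which may lie on a higher sheet. Such singularities, and the relation of their phase to critical exponents, were studied in [5–7].

**Theorem.** *If all zeros of $\beta$ are real, then $h>0$ and, for every $n>0$ and every $Q$,*

$$
R=R_{PT}+M(n)\,e^{-inh}\left(\frac{\bar\Lambda^2}{Q^2}\right)^n , \tag{9}
$$

*where*

$$
|\arg M(n)|\le\Theta_L\equiv\frac\pi2-\frac\pi L , \tag{10}
$$

$$
{\rm Re}\,M(n)\ge\int_0^{\alpha_{IR}}dx\;e^{-n|T(x)|}>0 . \tag{11}
$$

*Moreover, as $n\to\infty$,*

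$$
M(n)=2\sin\frac\pi L\;\Gamma\!\left(1-\frac1L\right)\left(\frac{n}{L|\beta_{L-1}|}\right)^{1/L}e^{i\pi(p-q)/2L}+O(1). \tag{12}
$$

Taking $p=0$ or $q=0$ in Eq. (12) shows that $\Theta_L$ cannot be lowered for any $L$. It cannot be lowered at fixed $n$ either, since $M$ depends only on the ratio $\beta/n$.

Eq. (9) is Eq. (6) combined with Eq. (8). The new content is in Eqs. (10)–(12), which I prove in five steps. The idea is to write $M$ as an integral over the separation of two trajectories issuing from the Landau singularity, and then to show that this separation stays in a fixed sector.

**1) A positive measure.** Put $c=|\beta_{L-1}|$. Since $\beta<0$ on $(0,\alpha_{IR})$, we have $\beta=(-1)^pc\prod_{j=0}^L(\alpha-r_j)$. For $\alpha\in\mathbb H$ the numbers $w_j=i/(\alpha-r_j)$ have positive real part. Combining denominators with Feynman parameters gives

$$
F(\alpha)\equiv\beta(\alpha)T(\alpha)=i\int_0^\infty\frac{dy}{\prod_j(1+yw_j)}=\frac1L\left\langle\Big(\sum_j\frac{u_j}{\alpha-r_j}\Big)^{-1}\right\rangle , \tag{13}
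$$

where the brackets denote the uniform average over $u_j\ge0$, $\sum u_j=1$. Each $1/(\alpha-r_j)$ lies in the lower half-plane. Hence ${\rm Im}\,F>0$ in $\mathbb H$, and in particular $T$ has no zero there.

The function $1/F=-T'/T$ therefore has negative imaginary part in $\mathbb H$. It behaves as $L/\alpha$ at infinity, and it is real and regular on the real axis outside $[r_{min},r_{max}]$. By the Herglotz representation theorem [8], it equals $\int d\nu(r)/(\alpha-r)$, where $\nu$ is a *positive* measure of total mass $L$ supported in that interval. Integrating, and matching at infinity,

$$
T=\frac{(-1)^p}{Lc}\,e^{-W},\qquad W(\alpha)=\int d\nu(r)\,\ln(\alpha-r), \tag{14}
$$

with $0<\arg(\alpha-r)<\pi$.

**2) Two trajectories.** Call a *gap* the open interval between two consecutive distinct zeros of $\beta$. In a gap ${\rm Im}\,T$ is constant, while ${\rm Re}\,T$ runs monotonically over all real values. The constant cannot be zero. If it were, $T$ would vanish at some point of the gap, where $F'=\beta T'=-1$, and ${\rm Im}\,F$ would be negative just above that point. Since ${\rm Im}\,F=\beta\,{\rm Im}\,T\ge0$ in a gap, it follows in particular that $h>0$.

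Let $\phi={\rm Im}\,W$. In a gap $\phi(x)=\pi\nu((x,\infty))$, and $T$ traverses a horizontal line that misses the origin. So $\nu$ has a strictly positive density in each gap, with total mass 1.

At a zero $r$ of order $m\ge2$, $T$ behaves as $(\alpha-r)^{1-m}$, so $\nu$ has an atom of mass $m-1$. At a simple zero $T$ is logarithmic and there is no atom. Adding these masses,

$$
\nu((\alpha_{IR},\infty))=p,\qquad\nu((0,\infty))=p+1,\qquad\nu([0,\infty))=p+2 . \tag{15}
$$

Along each horizontal line in $\mathbb H$, $\phi$ decreases from $L\pi$ to $0$ with non-zero derivative. For $0<l<L$, the level set $\phi=l\pi$ is thus a single smooth curve running from the real axis to infinity. As $\alpha$ tends to a real point $x$, the limiting values of $\phi/\pi$ lie between $\nu((x,\infty))$ and $\nu([x,\infty))$. Eq. (15) and the positivity of the density then fix the end points:

- The curve $\phi=p\pi$ ends at $\alpha_{IR}$. If $p=0$, I take instead the half-line $(\alpha_{IR},\infty)$.
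- The curve $\phi=(p+2)\pi$ ends at $0$. If $q=0$, I take instead the half-line $(-\infty,0)$.

On both curves $T$ is positive, by Eq. (14). It has non-zero derivative, vanishes at infinity and diverges at the end point. The two curves can therefore be parametrized as $a(s)$ and $a_{PT}(s)$ respectively, with

$$
T(a(s))=T(a_{PT}(s))=s,\qquad 0<s<\infty .
$$

They solve $da/ds=-\beta(a)$. Both leave the Landau singularity at $s=0$, and they flow to the non-trivial and to the trivial fixed point.

**3) The coefficient as a Laplace transform.** The right-hand side of Eq. (5) is $O(|\alpha|^{-L})$ at infinity, where $T\to0$. Every solution $f$ of Eq. (3) thus has a limit $f(\infty)$ in the closed upper half-plane, independent of the direction. By Eq. (6), $M=R(\infty)-R_{PT}(\infty)$.

Near $\alpha_{IR}$ the right-hand side of Eq. (5) is $O(|\alpha-\alpha_{IR}|^{n/\omega-1})$. Hence $e^{-nT}R$ vanishes at $\alpha_{IR}$ from every direction, and in particular along $a(s)$. Along $a_{PT}(s)$, both $e^{-nT}$ and $R_{PT}$ tend to zero. Integrating Eq. (5) along the two curves gives

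$$
M(n)=n\int_0^\infty ds\;e^{-ns}D(s),\qquad D(s)=a(s)-a_{PT}(s). \tag{16}
$$

(Integrals along a space-like Landau cut were used for related power corrections in [9].)

Since $e^{W/L}=\alpha+O(1)$ at infinity, Eq. (14) gives

$$
a(s)=e^{i\pi p/L}(Lcs)^{-1/L}+O(1),\qquad a_{PT}(s)=e^{i\pi(p+2)/L}(Lcs)^{-1/L}+O(1),
$$

uniformly for $s>0$. Inserting these in Eq. (16) proves Eq. (12).

**4) The sector.** If $L=2$, then $a>0>a_{PT}$ and $D$ is positive. Let $L\ge3$ and fix $s$. At the two points $|T|$ is the same and $\phi$ differs by $2\pi$, so that

$$
\frac1L\int d\nu(r)\,g(r)=\frac{2\pi i}{L},\qquad g(r)=\ln(a_{PT}-r)-\ln(a-r). \tag{17}
$$

I now use the convexity argument that underlies Walsh's coincidence theorem [10]. The function $g$ is holomorphic for ${\rm Im}\,r<0$. Map this half-plane onto the disc $|\zeta|<1$ by a Möbius transformation. Up to a constant, $g$ becomes $\ln(1-\kappa_1\zeta)-\ln(1-\kappa_2\zeta)$, with $\kappa_1\neq\kappa_2$ and $|\kappa_j|\le1$. Therefore

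$$
{\rm Re}\left(1+\zeta\,\frac{g''}{g'}\right)={\rm Re}\left(\frac1{1-\kappa_1\zeta}+\frac1{1-\kappa_2\zeta}-1\right)>0 ,
$$

which is the classical criterion for the image of $g$ to be convex.

The left-hand side of Eq. (17) is an average of boundary values of $g$. These are finite, because $a$ and $a_{PT}$ lie off the support of $\nu$. So $2\pi i/L$ belongs to the closure of the image. As $g\to0$ at infinity, there is a finite $r$, with ${\rm Im}\,r\le0$, such that

$$
a_{PT}-r=e^{2\pi i/L}(a-r).
$$

Equivalently, $D=-i\tan(\pi/L)\,(a+a_{PT}-2r)$. Taking the real part,

$$
{\rm Re}\,D\;\ge\;\tan\frac\pi L\,\left({\rm Im}\,a+{\rm Im}\,a_{PT}\right)\;\ge\;\tan\frac\pi L\;|{\rm Im}\,D| . \tag{18}
$$

Thus $D(s)$ lies in the convex cone $|\arg D|\le\Theta_L$ for every $s$. By Eq. (16), so does $M$.

**5) The lower bound.** By step 1, $\partial_y\ln|T(x+iy)|={\rm Im}(1/F)<0$. Take $x\in(0,\alpha_{IR})$ with $|T(x)|<s$. Then $|T|<s$ on the whole vertical half-line above $x$, so neither trajectory can meet this half-line at parameter values $\ge s$. One trajectory ends to the right of $x$ and the other to its left. Hence

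$$
{\rm Re}\,a_{PT}(s)<x<{\rm Re}\,a(s).
$$

It follows that ${\rm Re}\,D(s)$ is at least the measure of the set of such $x$. (If that set is empty, step 4 gives ${\rm Re}\,D\ge0$.) Inserting this in Eq. (16) and integrating first over $s$ gives Eq. (11). In particular $M\neq0$, which completes the proof of Eq. (10) and of the theorem. ∎

To draw the consequences, put $\psi(n)=nh-\arg M(n)$ and $A=|M|(\bar\Lambda^2/Q^2)^n>0$. Since $R$ is real, Eq. (9) reads

$$
{\rm Im}\,R_{PT}=A\sin\psi,\qquad R-{\rm Re}\,R_{PT}=A\cos\psi,\qquad|\psi-nh|\le\Theta_L . \tag{19}
$$

*The Borel sum brackets the exact answer.* Suppose the distance from $nh$ to the nearest multiple of $\pi$ exceeds $\Theta_L$. Then the ambiguity is non-zero, it has the sign of $\sin nh$, and

$$
\cot(nh+\Theta_L)\;\le\;\frac{R-{\rm Re}\,R_{PT}}{{\rm Im}\,R_{PT}}\;\le\;\cot(nh-\Theta_L). \tag{20}
$$

For $L=2$ the two bounds coincide and give the ratio found in [2]. For larger $L$, they control the error of the principal value through the ambiguity and the single number $h$.

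*Perturbation theory converges to the wrong answer for infinitely many $n$.* The function $\psi$ is continuous. By Eq. (19), for each integer $N\ge1$ there is an $n$ with $|nh-N\pi|\le\Theta_L$ and $\psi=N\pi$. For this $n$ the sums above and below the Borel axis agree. Together they define a bounded holomorphic function in a punctured disc around $\alpha=0$, so the perturbation series has a non-zero radius of convergence. Its sum nevertheless misses $R$ by $(-1)^NA$. In [2] this phenomenon was noticed at two loops, for integer $\delta$. It occurs for every beta function with real zeros, at positions governed by $h$.

*The two-loop phase is exceptional.* At two loops the correction is a real multiple of $e^{i\pi\delta}$ for all $n$ [1]. No other beta function with real zeros has this property. Indeed ${\rm Res}_0(1/\beta)=\delta/n$, so that

$$
\psi+\pi\delta=-n\,{\rm Im}\,T(0^-)-\arg M .
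$$

If $q>0$, then ${\rm Im}\,T(0^-)\neq0$ by step 2, and $\psi+\pi\delta$ is continuous and unbounded in $n$. If $q=0$ and $p>0$, the first term vanishes and ${\rm Im}\,D={\rm Im}\,a>0$, so $\psi+\pi\delta$ is never a multiple of $\pi$.

The lowest orders show how much the hypothesis covers.

**1) Two loops.** Here $\Theta_2=0$ and $nh=\pi n/\omega=-\pi\delta$. Eq. (6) gives $M=\alpha_{IR}\,\Gamma(1+\gamma)(e/\gamma)^\gamma$, with $\gamma=n/\omega$. This is the result of [1,2], and Stirling's formula confirms Eq. (12).

**2) Three loops.** A real quadratic with one real zero has two, so the hypothesis always holds. If $\beta_2<0$, then $p=0$, the trajectory $a(s)$ is real, and

$$
h=\frac\pi\omega,\qquad-\frac\pi6\le\arg M<0 ,
$$

for either sign of $\beta_1$. The phase is then set by the critical exponent rather than by $\delta$. If $\beta_2>0$, then $q=0$, $h=-\pi\beta_1/\beta_0^2$ and $0<\arg M\le\pi/6$.

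**3) Four loops with $\beta_3>0$.** The cubic in Eq. (2) is positive at $0$, changes sign at $\alpha_{IR}$ and is positive at $+\infty$. Its zeros are therefore all real, with $p=q=1$. If $\alpha_{UV}$ is the second positive zero,

$$
h=\pi\left(\frac1\omega+\frac1{\beta'(\alpha_{UV})}\right),\qquad|\arg M|\le\frac\pi4 .
$$

In the $\overline{\rm MS}$ scheme of QCD, $\beta_3$ is positive for every number of flavors [11]. The theorem thus applies to this beta function throughout the range $8\le n_f\le16$ in which it has an IR fixed point [12].

<u>All orders</u>: let $\beta=\alpha^2(\alpha-\alpha_{IR})\,G(\alpha)$, where $G$ is positive on $[0,\alpha_{IR}]$ and is a locally uniform limit of real polynomials $G_N$ with real zeros. These $G$ belong to the Laguerre–Pólya class, and include exponentials and convergent infinite products. The function $b(z)$ is entire of exponential type, so Eqs. (4)–(6) still hold.

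Since $|G_N(x+iy)|$ increases with $y\ge0$, dominated convergence in Eq. (7) gives $T_N\to T$ along the path of Eq. (6). The convergence is uniform away from the end points. Near each end point ${\rm Re}\,T_N$ increases towards that point, so $e^{-nT_N}$ is uniformly bounded on the path. Hence $M_N\to M$, and Eq. (11) passes to the limit. So does ${\rm Im}\,F\ge0$, which gives $h=-{\rm Im}\,T>0$ as in step 2.

Therefore Eqs. (9) and (11) hold to all orders in this class, with $|\arg M|<\pi/2$. The power correction never vanishes, and the perturbation series again converges to the wrong answer for infinitely many $n$.

<u>Complex zeros</u>: the hypothesis on the zeros cannot be dropped. I show that *there are four-loop beta functions with an IR fixed point for which $R=R_{PT}$ exactly*. Take

$$
\beta(\alpha)=\alpha^2(\alpha-1)(\alpha-\rho)(\alpha-\bar\rho),\qquad\rho=\tfrac14+iv ,
$$

with $v$ close to $v_0=\sqrt3/4$. Then $\alpha_{IR}=1$, and

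$$
\lambda(v)\equiv\beta'(\rho)=2v^2\left(v^2+\tfrac5{16}\right)+\tfrac i2\,v\left(v^2-\tfrac3{16}\right).
$$

Thus $\rho$ attracts the flow $da/ds=-\beta(a)$, and $\arg\lambda$ crosses zero at $v_0$ with non-zero derivative.

Exactly four trajectories come from infinity in finite time, namely $a_j(s)\simeq i^j(4s)^{-1/4}$ for $j=0,\dots,3$. Of these, $a_0$ is real and ends at $1$, and $a_2$ is real and ends at $0^-$. The trajectory $a_1$ must end at $\rho$. To see this, linearize the flow near $\rho$ as $a=\chi(\zeta e^{-\lambda s})$, with $\chi$ holomorphic near $0$. If $a_1$ did not end at $\rho$, no trajectory converging to $\rho$ would blow up in backward time. Running the flow backwards would then extend $\chi$ to a non-constant entire function. Its values would lie in $\mathbb H$, since the real axis is invariant, and this contradicts Liouville's theorem.

Cut $\mathbb H$ along $a_1$, and normalize $T$ to vanish at infinity on the right of the cut. By the residue theorem, $T\to2\pi i/\lambda$ at infinity on the left. Let $R_\rho$ be the solution of Eq. (3) that is holomorphic at $\rho$, and put

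$$
I_j=n\int_0^\infty ds\;e^{-ns}a_j(s).
$$

As in step 3, $R$ tends to $I_0$ on the right of the cut, $R_{PT}$ tends to $I_2$ on the left, and $R_\rho$ tends to $I_1$ on both sides. Writing $R-R_{PT}=(R-R_\rho)+(R_\rho-R_{PT})$ gives

$$
M=(I_0-I_1)+(I_1-I_2)\,e^{-2\pi i\xi},\qquad\xi=\frac n{\lambda(v)} . \tag{21}
$$

For $j=0,1,2$, the difference $a_j(s)-i^j(4s)^{-1/4}$ is bounded, uniformly in $s>0$ and in $v$ near $v_0$. This follows from the expansion at infinity for small $s$, from continuity for intermediate $s$, and from attraction to the end points for large $s$. The $I_j$ are therefore continuous in $(n,v)$, and

$$
I_j=i^j\,\Gamma(3/4)\,(n/4)^{1/4}+O(1).
$$

Consequently $(I_1-I_0)/(I_1-I_2)\to i$ as $n\to\infty$, and $M=0$ is equivalent to

$$
\xi=N-\tfrac14+\epsilon(n,v),\qquad N\ \text{an integer}, \tag{22}
$$

where $\epsilon$ is continuous and tends to zero uniformly as $n\to\infty$.

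The map from the *real* pair $(n,v)$ to $\xi$ is a homeomorphism onto a sector around the positive axis. For large $N$ the disc $|\xi-N+\frac14|\le1$ lies in this sector, and the right-hand side of Eq. (22) maps the disc into itself. Brouwer's theorem then provides a solution. At that point the renormalon and the power correction are both absent. By rescaling $\beta$ and $\alpha$, one can give $n$ and $\beta_0$ any prescribed positive values.

The assertion of [1] that the power correction cannot vanish is therefore true for every $n$ at two and three loops, including the values of $n$ for which there is no renormalon. It is true at every order when the zeros are real. For polynomial beta functions it fails for the first time at four loops.

&nbsp;

**References**

1. G. Grunberg, *Renormalons and fixed points*, Phys. Lett. B372 (1996) 121, hep-ph/9512203.
2. Yu. L. Dokshitzer and N. G. Uraltsev, *Are IR renormalons a good probe for the strong interaction domain?*, Phys. Lett. B380 (1996) 141, hep-ph/9512407.
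3. S. Peris and E. de Rafael, *On renormalons and Landau poles in gauge field theories*, hep-ph/9603359.
4. G. Grunberg, *Fixed points and power corrections*, hep-ph/9608375.
5. E. Gardi, G. Grunberg and M. Karliner, *Can the QCD running coupling have a causal analyticity structure?*, hep-ph/9806462.
6. G. Grunberg, *Conformal window and Landau singularities*, hep-ph/0104098.
7. Y. Kluth, D. F. Litim and M. Reichert, *Spectral functions of gauge theories with Banks-Zaks fixed points*, arXiv:2207.14510.
8. W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).
9. G. Grunberg, *Power corrections and Landau singularity*, hep-ph/9705290.
10. M. Marden, *Geometry of Polynomials*, 2nd ed. (AMS, 1966); Z. Rubinstein and J. L. Walsh, Trans. Amer. Math. Soc. 146 (1969) 413.
11. T. van Ritbergen, J. A. M. Vermaseren and S. A. Larin, *The four-loop beta-function in Quantum Chromodynamics*, hep-ph/9701390.
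12. B. A. Magradze, *A novel series solution to the renormalization group equation in QCD*, hep-ph/0512374.
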